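\documentclass{article}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\E}{\mathbb{E}}

\begin{document}
\title{Average Awake Complexity of MIS and Matching, Simplified}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Ghaffari and Portmann [SPAA 2022] proved that a Maximal Independent Set (MIS) can be computed in $O(\log n)$ rounds while the average node is awake for only $O(1)$ rounds, with high probability.
Their proof chains together three different MIS algorithms and relies on the tight analysis of parallel randomized greedy MIS.

\smallskip
We show that one algorithm suffices: run Luby's algorithm during a countdown, and let each node take part with probability $1/s^3$ when $s$ steps of the countdown are left.
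The analysis rests on one edge-counting lemma, and the only result it imports is McDiarmid's inequality.

\smallskip
A geometric countdown gives a short proof of their second theorem as well: the same complexities suffice for a $(1+\eps)$-approximate maximum matching and a $(2+\eps)$-approximate minimum vertex cover, in expectation.
\end{abstract}

\section{Introduction}
A node in a network can save energy by sleeping, but it then misses whatever its neighbors tell it.
Ghaffari and Portmann~\cite{GP22} showed that, for several basic graph problems, the average node can nevertheless sleep through all but a constant number of the usual $O(\log n)$ rounds.
This paper gives simpler proofs of their two theorems.
We first fix the model and recall the existing proofs, and then state the results.

\subsection{Model and Motivation}
\paragraph{The $\mathsf{CONGEST}$ Model}
The nodes of an $n$-node graph $G=(V,E)$ communicate in synchronous rounds, with one $O(\log n)$-bit message per edge, direction and round.
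They know a common bound $\hat n$ with $n\le \hat n\le n^{O(1)}$, and each must compute its own part of the output.
\emph{With high probability} (w.h.p.) means with probability at least $1-n^{-\gamma}$, for any constant $\gamma$ fixed in advance.
We assume throughout that $n$ exceeds a suitable constant.

\paragraph{Node-Averaged Awake Complexity}
Following Chatterjee, Gmyr, and Pandurangan~\cite{CGP20}, a node may sleep until a round of its choice.
While asleep it neither computes nor sends, and messages addressed to it are lost.
If $v$ is awake in $A_v$ rounds before it terminates, then $\sum_v A_v$ models the energy used by the network, and $\frac1n\sum_v A_v$ is the \emph{node-averaged awake complexity}.

\subsection{State of the Art}
\paragraph{State of the Art for MIS}
The algorithms of Luby~\cite{Luby} and Alon, Babai, and Itai~\cite{ABI} take $O(\log n)$ rounds.
Chatterjee et al.~\cite{CGP20} reached $O(1)$ node-averaged awake complexity in $O(\log^{3.41}n)$ rounds, and Ghaffari and Portmann~\cite{GP22} brought the number of rounds back to $O(\log n)$.

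The latter algorithm has three parts.
The first runs a prefix of randomized greedy MIS, and needs the theorem of Fischer and Noever~\cite{FN18} and a degree-reduction lemma of Blelloch, Fineman, and Shun~\cite{BFS12}.
The second nests rounds in phases and phases in iterations, and is analyzed by an induction over shrinking balls around each node.
The third calls Luby's algorithm.
Later work~\cite{DMP23,GP23} lowers the worst-case awake complexity $\max_v A_v$, at the price of more rounds.
We know of no simpler proof of the result of~\cite{GP22}.

\paragraph{State of the Art for Matching and Vertex Cover}
For these problems, \cite{GP22} simulates a fractional matching algorithm with sampled estimates of the node loads, and controls the under- and overestimates across iterated-logarithm scales.
It then improves the matching by a backtracking search for augmenting paths.
Worst-case awake complexity has since been studied for these problems by Ghaffari and Yeoh (SPAA 2026; we rely on the account in~\cite[Section~1.3]{JPP26}), and for dominating set by Ji, Pai, and Pemmaraju~\cite{JPP26}.

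\begin{center}
\begin{minipage}{0.9\textwidth}
\textit{\textbf{Question:} Can $O(1)$ node-averaged awake complexity and $O(\log n)$ rounds be obtained by repeating a single simple step, with an analysis close to the textbook one for Luby's algorithm?}
\end{minipage}
\end{center}

\subsection{Our Contribution}
\paragraph{Contribution for MIS.}
We answer this question with a new proof of Theorem~1.1 of~\cite{GP22}, at full strength.

\begin{theorem}\label{thm:mis}
An MIS of any $n$-node graph can be computed by a Las Vegas $\mathsf{CONGEST}$ algorithm that, w.h.p.,
\begin{itemize}
\item has node-averaged awake complexity $O(1)$, and
\item terminates at all nodes within $O(\log n)$ rounds.
\end{itemize}
\end{theorem}

The simplification comes from counting edges instead of following individual nodes.
A step of Luby's algorithm in which nodes participate with probability $p$ still deletes, in expectation, a constant fraction of the edges at nodes of degree at least $1/p$.
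Only $O(n/p)$ other edges exist.
So if $p$ rises gradually to $1$, then $O(n)$ edges are left by the time everybody is awake, and from there Luby's algorithm costs $O(n)$ awake rounds in total.

\paragraph{Contribution for matching and vertex cover.}
We also reprove Theorem~1.2 of~\cite{GP22}.
As there, the complexities hold w.h.p.\ and the approximation factors hold in expectation.

\begin{theorem}\label{thm:mm}
For every constant $\eps>0$, a $(1+\eps)$-approximate maximum matching and a $(2+\eps)$-approximate minimum vertex cover, both in expectation, can be computed by randomized $\mathsf{CONGEST}$ algorithms that, w.h.p.,
\begin{itemize}
\item have node-averaged awake complexity $O(1)$, and
\item terminate at all nodes within $O(\log n)$ rounds.
\end{itemize}
\end{theorem}

Our algorithms for Theorem~\ref{thm:mm} estimate nothing, so there are no estimation errors to control.
We do not recover the refinements that~\cite{GP22} gives beyond this statement, such as high-probability approximation when the optimum is at least polylogarithmic.
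Also, our hidden constants for matching are doubly exponential in $1/\eps$, whereas theirs are singly exponential.

\subsection{Other Related Work and Sources of the Ideas}
From Part~II of the MIS algorithm of~\cite{GP22} we keep three ideas: marking probabilities that increase over time, waking a node at its first mark, and deriving concentration from locality once degrees are small.
The double counting in Lemma~\ref{lem:step} is that of M\'etivier, Robson, Saheb-Djahromi, and Zemmari~\cite{MRSZ11}.
What we add is its use for high-degree edges under subsampling, and a schedule for which this one lemma does the work of all three parts of~\cite{GP22}.

Our vertex cover algorithm is a discretized relative of randomized greedy MIS, whose complement Veldt~\cite{Veldt} showed to be a $2$-approximate vertex cover in expectation.
That geometrically growing probabilities keep the expected overshoot small is used for set cover by Grunau, Mitrovi\'c, Rubinfeld, and Vakilian~\cite{GMRV20}.
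Rounding by keeping isolated sampled edges is standard; see, e.g.,~\cite{GGKMR18}.
Our improvement step uses short augmenting paths~\cite{HK73} and a random bipartition, in the spirit of~\cite{McG05,LPP15,GP22}.
Growing alternating trees with an approximate matching subroutine appears in~\cite{FMU22,MS25}, whose more elaborate procedures need only $\mathrm{poly}(1/\eps)$ calls.

\section{Preliminaries}
We need one concentration bound.

\begin{theorem}[McDiarmid's Inequality~\cite{McD89}]\label{thm:mcd}
Let $F$ be a function of $n$ independent random variables, such that changing any one of them changes $F$ by at most $b$.
Then $\Pr[F\ge \E F+\lambda]\le \exp(-2\lambda^2/(nb^2))$ for every $\lambda>0$.
\end{theorem}
In particular, if $b=n^{o(1)}$, then $F\le \E F+n$ w.h.p.

\paragraph{Countdowns}
Our algorithms proceed in \emph{steps} $t=-T,-T+1,\dots$, each of one or two rounds.
Each node is \emph{marked} in step $t$ with a prescribed probability $p_t$, independently over nodes and steps, where $p_0=1$.
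In one initial round, each node draws its marks for all steps $t\le0$.
It then sleeps until its first marked step, and stays awake from there on until it terminates, which is never before step $0$.
Consequently:
\begin{equation}\label{eq:awake}
\text{at the start of a step $t\le 0$, all nodes marked in this or an earlier step are awake.}
\end{equation}
We write $\E_t$ for expectation conditioned on the random choices belonging to steps before $t$.

\begin{lemma}\label{lem:countdown}
If $T=O(\log n)$ and $\sum_{s=1}^T s\,p_{-s}=O(1)$, then w.h.p.\ the steps before step $0$ contribute $O(n)$ to $\sum_v A_v$.
\end{lemma}
\begin{proof}
A node first marked in step $-s$ is awake in $s$ of these steps, so the expected contribution is at most $2n\sum_s s\,p_{-s}$.
The marks of one node affect the total by at most $2T$, and Theorem~\ref{thm:mcd} applies.
\end{proof}

\section{The MIS Algorithm}
In this section we prove Theorem~\ref{thm:mis}.

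\subsection{Algorithm}
Let $K=\lceil \beta\sqrt{\log \hat n}\,\rceil$ for a large constant $\beta$, and let $T=K^2=\Theta(\log n)$.
We use the countdown
\[
p_t=|t|^{-3}\quad\text{for } -T\le t<0,\qquad\qquad p_t=1\quad\text{for } t\ge 0 .
\]
Starting with $S=\emptyset$, each step $t$ consists of the following two rounds.
\begin{enumerate}
\item The nodes of $S$ notify their neighbors.
If $t\ge0$, every node that sends or receives a notification outputs whether it is in $S$, and terminates.
\item Every marked node that has neither sent nor received a notification picks a fresh uniform \emph{rank} in $\{1,\dots,4\hat n^2\}$ and sends it to its neighbors.
It joins $S$ if its rank is strictly smaller than all ranks it receives.
\end{enumerate}
Let $G_t$ be the subgraph induced by the nodes that, at the start of step $t$, are neither in $S$ nor adjacent to $S$.
The nodes that pick a rank in step $t$ are exactly the marked nodes of $G_t$.
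For $t\le0$ this follows from~\eqref{eq:awake}, since every node of $S$ was marked earlier.
For $t>0$ it follows by induction: the nodes still running are those of $G_{t-1}$, and they are all awake.
Hence $S$ is always independent, and it is maximal once all nodes have terminated.

\subsection{Analysis}
Call an edge of $G_t$ \emph{$D$-heavy} if at least one of its endpoints has degree at least $D$ in $G_t$.
Let $m_t(D)$ be the number of $D$-heavy edges, and let $m_t=m_t(1)$ be the number of all edges of $G_t$.

\begin{lemma}\label{lem:step}
Condition on the steps before $t$, and let $D\ge1/p_t$.
In expectation, at least $m_t(D)/8$ of the $D$-heavy edges of $G_t$ are absent from $G_{t+1}$.
\end{lemma}
\begin{proof}
Degrees $d(\cdot)$ and neighborhoods $N(\cdot)$ refer to $G_t$.
Orient each $D$-heavy edge as $u\to v$ with $d(u)\le d(v)$, so that $d(v)\ge D$.
The set $W=N(u)\cup N(v)$ contains $u$ and satisfies $D\le|W|\le 2d(v)$.
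Say that a node \emph{wins} $W$ if it is a marked node of $W$ whose rank is strictly smaller than those of all other marked nodes of $W$.
The probability that no node of $W$ is marked is at most $\exp(-p_tD)\le\exp(-1)<3/8$, and the probability that two ranks coincide is at most $\binom n2/(4\hat n^2)\le1/8$.
So $W$ has a winner with probability at least $1/2$.
By symmetry, the event $\mathcal E_{uv}$ that $u$ wins $W$ satisfies
\[
\Pr[\mathcal E_{uv}]\ge\frac1{2|W|}\ge\frac1{4d(v)} .
\]
If $\mathcal E_{uv}$ occurs, then $u$ joins $S$, and the $d(v)$ edges at $v$, all of them $D$-heavy, are deleted.
For each $v$, at most one event $\mathcal E_{uv}$ occurs, because its $u$ beats all other marked nodes of $N(v)$.
As an edge has two endpoints, at least $\frac12\sum_{u\to v}d(v)\mathbf 1[\mathcal E_{uv}]$ of the $D$-heavy edges are deleted.
This has expectation at least $m_t(D)/8$.
\end{proof}

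Degrees never increase, so no edge becomes $D$-heavy.
Moreover, at most $n/p_t$ edges of $G_t$ are not $(1/p_t)$-heavy.
The lemma therefore gives
\begin{align}
\E_t[m_{t+1}(D)]&\le\tfrac78\,m_t(D)\qquad\text{for all }D\ge1/p_t,\label{eq:heavy}\\
\E_t[m_{t+1}]&\le\tfrac78\,m_t+n/p_t.\label{eq:all}
\end{align}

\begin{lemma}\label{lem:whp}
With high probability,
\begin{enumerate}
\item[(A)] $G_T$ has no edges,
\item[(B)] all degrees in $G_{-K}$ are less than $T^3$, and
\item[(C)] $\sum_{t\ge0}m_t=O(n)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Apply~\eqref{eq:heavy} with $D=1$ to steps $0,\dots,T-1$, and with $D=T^3$ to steps $-T,\dots,-K-1$.
Both $\E m_T$ and $\E m_{-K}(T^3)$ are then at most $n^2(7/8)^{T-K}$, which is below any desired inverse power of $n$ if $\beta$ is large enough.
Markov's inequality gives (A) and (B).

Since $m_t$ is non-increasing, (A) implies that $\sum_{t\ge0}m_t$ is at most
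\[
F=m_0+\dots+m_{K-1}+T\,m_K .
\]
It remains to show that $F=O(n)$ w.h.p.
Condition on any outcome of the steps before $-K$ that satisfies (B).
Then $m_{-K}\le nT^3=nK^6$, and iterating~\eqref{eq:all} gives
\[
\E m_0\le\left(\tfrac78\right)^K nK^6+n\sum_{s=1}^K\left(\tfrac78\right)^{s-1}s^3=O(n).
\]
By~\eqref{eq:heavy} with $D=1$, it follows that $\E F\le\bigl(8+K^2(7/8)^K\bigr)\E m_0=O(n)$.

Now $F$ is a function of $n$ independent variables, one per node, each listing that node's marks and ranks (used or not) for the $2K$ steps $-K,\dots,K-1$.
Whether a node belongs to $G_{t+1}$ is determined by the marks, the ranks and the membership in $G_t$ of the nodes within distance $2$ of it in $G_{-K}$.
Changing one node's variable can thus affect membership in $G_0,\dots,G_K$ only within distance $4K$ of that node.
By (B), this concerns at most $(T^3)^{4K+1}$ edges, so $F$ changes by at most
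\[
(K+T)\,(T^3)^{4K+1}=\exp(O(K\log K))=n^{o(1)} .
\]
By Theorem~\ref{thm:mcd}, w.h.p.\ $F\le\E F+n=O(n)$.
\end{proof}

\subsection{Wrap Up}
\begin{proof}[Proof of Theorem~\ref{thm:mis}]
For $t\ge0$, an isolated node of $G_t$ joins $S$ in step $t$.
As $\E m_t\to0$ by~\eqref{eq:heavy}, the algorithm terminates with probability $1$, and we have seen that its output is then an MIS.
By Lemma~\ref{lem:whp}(A), w.h.p.\ it terminates by step $T+1$, that is, within $O(\log n)$ rounds.
All messages have $O(\log n)$ bits.

Since $\sum_s s\cdot s^{-3}<2$, Lemma~\ref{lem:countdown} shows that w.h.p.\ the steps before $0$ contribute $O(n)$ to $\sum_vA_v$.
The first round of step $0$ contributes $n$.
For $t\ge0$, only the nodes of $G_t$ are awake in the second round of step $t$ and the first round of step $t+1$.
At most $2m_t$ of them are not isolated, and each node is isolated in at most one $G_t$ with $t\ge0$.
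These rounds therefore contribute at most $2n+4\sum_{t\ge0}m_t$, which is $O(n)$ w.h.p.\ by Lemma~\ref{lem:whp}(C).
\end{proof}

\section{Matching Approximation}
We first compute a vertex cover, along with edge values that certify its quality.
We then round these values to a constant-approximate matching, and finally improve the factor to $1+\eps$.
We write $\nu(H)$ for the maximum matching size of a graph $H$, and $\nu=\nu(G)$.

\subsection{Vertex Cover}\label{sec:vc}
\paragraph{Algorithm}
Let $0<\eps\le1$ and $T=\lceil\log_{1+\eps}(\hat n/\eps)\rceil$, and use the countdown $p_t=(1+\eps)^t$ for $t=-T,\dots,0$.
Start with $C=\emptyset$.
In step $t$, all marked nodes outside $C$ \emph{fire} simultaneously, and then every neighbor of a firing node joins $C$, even if it fired itself.
Since $p_0=1$, the final set $C$ is always a vertex cover.

Now let $G_t$ denote $G-C$ at the start of step $t$.
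Define the \emph{value} of an edge, the \emph{load} of a node, and the total value by
\[
x_e=\sum_{t\le 0\,:\,e\in G_t}p_t,\qquad c_v=\sum_{e\ni v}x_e,\qquad X=\sum_ex_e=\frac12\sum_vc_v .
\]

\paragraph{Distributed Implementation}
In each step, every node that fired earlier sends the index of its first firing to its neighbors.
By~\eqref{eq:awake}, a marked node is in $C$ exactly if it receives such a message, so it knows whether to fire.
We repeat this round once after step $0$; the smallest index that a node then receives, if any, is the step in which it joined $C$.
After neighbors exchange these steps, both endpoints of each edge $e$ know $x_e$, and all nodes terminate.
The whole procedure takes a fixed number of rounds, which is $O(\log n)$.
Since $\sum_s s(1+\eps)^{-s}=O(\eps^{-2})$, Lemma~\ref{lem:countdown} gives $\sum_vA_v=O(n)$ w.h.p.

\paragraph{Analysis}
Loads may exceed $1$, but bounds on their first two moments are all we need.

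\begin{lemma}\label{lem:load}
Every node $v$ satisfies
\begin{enumerate}
\item[(A)] $\Pr[v\in C]\le\E c_v\le1+2\eps$, and
\item[(B)] $\E[c_v^2]\le9\E c_v$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $d_t$ be the degree of $v$ in $G_t$, with $d_t=0$ if $v\notin G_t$.
Put $h_t=p_td_t$, so that $c_v=\sum_t h_t$ and $h_{-T}\le\eps$.
Given the earlier steps, let $q_t$ be the probability that $v$ first joins $C$ in step $t$, i.e., that one of these $d_t$ neighbors is marked.
Then $q_t\le h_t$, and summing over $t$ gives $\Pr[v\in C]\le\E c_v$.

We also have $1-q_t\le\exp(-h_t)\le1/(1+h_t)$, which rearranges to $h_t(1-q_t)\le q_t$.
For $t<0$, always $h_{t+1}\le(1+\eps)h_t$, and $h_{t+1}=0$ if $v$ joins $C$ in step $t$.
Hence
\[
\E_t[h_{t+1}]\le(1+\eps)\,h_t(1-q_t)\le(1+\eps)\,q_t .
\]
Let $r_t=\sum_{s>t}h_s$.
Because $v$ joins $C$ at most once,
\begin{equation}\label{eq:tail}
\E_t[r_t]\le(1+\eps)\sum_{s\ge t}\E_t[q_s]\le1+\eps .
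\end{equation}
As $c_v=h_{-T}+r_{-T}$, this completes (A).

For (B), note that $h_{-T}^2\le h_{-T}\le c_v$ and $h_{t+1}^2\le2h_tr_t$.
Thus
\[
c_v^2=\sum_th_t^2+2\sum_th_tr_t\le c_v+4\sum_th_tr_t .
\]
The steps before $t$ determine $h_t$, so~\eqref{eq:tail} gives $\E[h_tr_t]\le2\E h_t$, and (B) follows.
\end{proof}

Let $C^*$ be a minimum vertex cover.
Every edge has an endpoint in $C^*$, so (A) yields
\begin{equation}\label{eq:vc}
\nu\ \le\ \E|C|\ \le\ 2\E X\ \le\ 2\sum_{v\in C^*}\E c_v\ \le\ (2+4\eps)\,|C^*| .
\end{equation}

\subsection{Randomized Rounding}
\begin{lemma}\label{lem:round}
There is an algorithm $\mathcal A$ that, given a subgraph $H$ of $G$ in which each node knows its incident edges, finds a matching in $H$ of expected size at least $\nu(H)/144$.
It takes a fixed number $O(\log n)$ of rounds, and $\sum_vA_v=O(n)$ w.h.p.
\end{lemma}
\begin{proof}
Run the algorithm of Section~\ref{sec:vc} on $(V,E(H))$ with $\eps=1$, so that $x_e<2$.
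Select each edge $e$ independently with probability $x_e/36$; its endpoints can toss this coin jointly by adding two random residues modulo $36\cdot2^T$.
Output the selected edges that share no endpoint with another selected edge.
This takes $O(1)$ further rounds.
By a union bound over ordered pairs of adjacent edges, Lemma~\ref{lem:load}(B), and~\eqref{eq:vc} applied to $H$, the expected output size is at least
\[
\frac{\E X}{36}-\frac{\sum_v\E[c_v^2]}{36^2}\ \ge\ \frac{\E X}{36}-\frac{18\E X}{36^2}\ =\ \frac{\E X}{72}\ \ge\ \frac{\nu(H)}{144}.\qedhere
\]
\end{proof}

\subsection{Improving the Approximation}
Given a matching $M$, a node is \emph{free} if $M$ does not cover it.
An \emph{augmenting path} joins two free nodes and alternates between edges outside and inside $M$.
Exchanging these two kinds of edges along it enlarges $M$ by one.

\paragraph{Algorithm}
Fix an integer $k\ge1$ and let $R=144\,k2^k$.
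One \emph{iteration} does the following to $M$.
\begin{enumerate}
\item By independent fair coins, each free node becomes red or blue, and each edge of $M$ makes one endpoint red and the other blue.
Start a forest consisting of the free red nodes, as roots.
\item For $i=1,\dots,R$, let $H_i$ consist of the edges between red nodes in the forest and blue nodes outside it, and run $\mathcal A$ on $H_i$.
Add each returned edge to the forest.
If its blue endpoint is not free, also add the edge of $M$ at that endpoint.
\item In every tree that contains a free blue node, choose one such node and augment along its path to the root.
\end{enumerate}
The endpoints of an edge of $M$ enter the forest together.
So the trees stay disjoint, their paths from the root alternate, and the result is a matching $M'$.
Each call to $\mathcal A$ attaches at most two nodes below each red node, so every tree has at most $3^R$ nodes and depth at most $2R$.
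The last item is one convergecast and one broadcast per tree.
Apart from the calls to $\mathcal A$, an iteration thus takes $O(R)$ rounds, during which all nodes stay awake.

\begin{lemma}\label{lem:boost}
With $\eta=2^{-k-1}3^{-R}$, we have $\E|M'|-|M|\ge\eta\bigl((1-2/k)\nu-|M|\bigr)$.
\end{lemma}
\begin{proof}
The symmetric difference of $M$ and a maximum matching consists of disjoint alternating paths and cycles, of which at least $\nu-|M|$ are augmenting paths for $M$.
At most $\nu/k$ of these contain $k$ or more edges of $M$.
Call one of the others \emph{good} if the colors alternate along it.
A path with $j<k$ edges of $M$ depends on $j+2$ coins, and two of their outcomes make it good.
So the number $g$ of good paths satisfies
\[
\E g\ge2^{-k}\bigl(\nu-|M|-\nu/k\bigr).
\]

Let $Y$ be the number of free blue nodes in the final forest.
Just before the $i$th call to $\mathcal A$, at least $g-Y$ good paths have their blue end outside the forest.
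Follow such a path from its red end, which is a root, to its first node outside the forest.
This node is blue, because every later red node of the path is preceded by its partner in $M$ and enters the forest with it.
The path therefore contains an edge of $H_i$.
The paths are disjoint, so $\nu(H_i)\ge g-Y$ for every $i$.

Each edge returned by $\mathcal A$ adds a new blue node to the forest, and the forest ends with at most $|M|+Y\le\nu+Y$ blue nodes.
By Lemma~\ref{lem:round},
\[
\nu+\E Y\ \ge\ \sum_{i=1}^R\frac{\E\nu(H_i)}{144}\ \ge\ k2^k\,(\E g-\E Y).
\]
Dividing by $k2^k\ge1$ gives $2\E Y\ge\E g-2^{-k}\nu/k\ge2^{-k}\bigl((1-2/k)\nu-|M|\bigr)$.
Finally, at least $Y/3^R$ trees contain a free blue node, so $|M'|-|M|\ge Y/3^R$.
\end{proof}

\subsection{Wrap Up}
\begin{proof}[Proof of Theorem~\ref{thm:mm}]
We may assume $\eps\le1$.
For vertex cover, run the algorithm of Section~\ref{sec:vc} with $\eps/4$ in place of $\eps$, and apply~\eqref{eq:vc}.

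For matching, let $k=\lceil3(1+\eps)/\eps\rceil$ and run $I=\lceil\eta^{-1}\ln k\rceil$ iterations, starting from $M=\emptyset$.
By Lemma~\ref{lem:boost} and induction, after $j$ iterations we have $(1-2/k)\nu-\E|M|\le(1-\eta)^j\nu$.
At the end, therefore, $\E|M|\ge(1-3/k)\nu\ge\nu/(1+\eps)$.
The algorithm consists of $IR=O(1)$ calls to $\mathcal A$ and $O(1)$ other rounds, so Lemma~\ref{lem:round} and a union bound give both complexity bounds.
\end{proof}

\section{Conclusion}
Both theorems of~\cite{GP22} follow from letting nodes wake up along a fixed countdown: a polynomial one for MIS, and a geometric one for vertex cover and matching.
The method does not produce a \emph{maximal} matching, and so it leaves untouched the question of~\cite{GP22} about the awake complexity of that problem.

\end{document}
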